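\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mB}{\mathcal{B}}

\begin{document}

\title{Finite determination for embeddings into Banach spaces:
short proof, distortion below three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of the theorem of
Catrina and Ostrovskii (2023): if a Banach space $Y$ is finitely
representable in a Banach space $X$, then every locally finite subset
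of $Y$ embeds into $X$ with distortion at most $3+\ep$. We interpolate
linearly between embeddings of finite balls and subtract one quadratic
term. This has two effects:

(1) The proof reduces to Ramsey's theorem for pairs and two short
computations. It has one parameter, no cases, and no spreading models,
and it applies directly to metric spaces.

(2) The bound on the distortion drops to $\frac{25}{9}+\ep$.
\end{abstract}

\section{Introduction}

\subsection{Definitions and earlier results}

Throughout, the scalars are real.

\begin{definition}
A metric space $(\mm,d)$ is {\it locally finite} if its bounded subsets
are finite. A map $F$ from $\mm$ to a Banach space has {\it distortion
at most $C$} if, for some $r>0$,
\[
r\,d(x,y)\le\|F(x)-F(y)\|\le rC\,d(x,y)\qquad(x,y\in\mm).
\]
A Banach space $Y$ is {\it finitely representable} in a Banach space
$X$ if, whenever $C>1$, each finite-dimensional subspace of $Y$ has a
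linear embedding into $X$ with distortion at most $C$.
\end{definition}

Suppose that all finite subsets of a locally finite space $\mm$ embed
into $X$ with distortion at most $C$. The finite determination problem
asks whether $\mm$ itself embeds into $X$, and by what factor $C$ has
to be increased. The following results form the background of this
note.

\begin{enumerate}[{\bf (1)}]
\item Baudier \cite{Bau07} and Baudier and Lancien \cite{BL08} glued
embeddings of balls using weights that depend on the distance to a base
point. In this way they embedded, respectively, the infinite binary
tree into every nonsuperreflexive space, and every locally finite space
into every space with trivial cotype.

\item Ostrovskii \cite{Ost12} showed that an absolute factor suffices
for all $\mm$ and $X$. According to \cite{CO23}, his argument gives a
factor of roughly $3000$.

\item Ostrovska and Ostrovskii \cite{OO19} let the weights vary slowly
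with the logarithm of the distance. They obtained the factor $1+\ep$
for $\ell_p$-sums of nested finite-dimensional spaces and $4+\ep$ for
spaces with trivial cotype.

\item Catrina, Ostrovska, and Ostrovskii \cite{COO25} embedded locally
finite subsets of $\ell_2$ into all infinite-dimensional Banach spaces
with distortion at most $1+\ep$.
\end{enumerate}

The best general estimate known to us, which also has the simplest
proof we are aware of, is due to Catrina and Ostrovskii.

\begin{theorem}[\cite{CO23}]\label{T:CO}
If an infinite-dimensional Banach space $Y$ is finitely representable
in a Banach space $X$ and $\ep>0$, then every locally finite subset of
$Y$ embeds into $X$ with distortion at most $3+\ep$.
\end{theorem}

\subsection{The main result and the idea of its proof}

We prove the following stronger statement.

\begin{theorem}\label{T:main}
Let $X$ be a Banach space, let $C\ge1$, and let $(\mm,d)$ be a locally
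finite metric space whose finite subsets embed into $X$ with distortion
at most $C$. Then, for each $\ep>0$, the space $\mm$ embeds into $X$
with distortion at most $\frac{25}{9}C+\ep$.
\end{theorem}

In the setting of Theorem~\ref{T:CO}, a finite set spans a
finite-dimensional subspace of $Y$, so Theorem~\ref{T:main} applies
with every $C>1$. Thus Theorem~\ref{T:CO} follows, with $\frac{25}{9}$
in place of $3$.

We start from embeddings $\psi_0,\psi_1,\dots$ of larger and larger
balls of $\mm$. As a point moves away from the center, we pass slowly
from $\psi_n$ to $\psi_{n+1}$ along the parabola
\[
(1-s)\psi_n+s\psi_{n+1}-s(1-s)\psi_{n+2},\qquad 0\le s\le1.
\]
The reason for this choice is that {\it the pairwise products of the
three coefficients add up to zero}. To bound such a combination of
three vectors from below, we apply to it the same combination of their
norming functionals. By Ramsey's theorem we may assume that all pairs
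of vectors interact in almost the same way. The mixed terms then almost
cancel, and a sum of squares remains.

The general scheme, in which a subsequence is selected by a Ramsey-type
argument and then glued slowly, is that of \cite{CO23}. The logarithmic
speed of gluing, and the way it makes the error term in \eqref{E:split}
small, come from \cite{OO19}. Norming functionals attached to pairs of
points were used in \cite{Ost12}. The new ingredients are the quadratic
term and the cancellation just described. They replace the
Brunel--Sucheston theorem \cite{BS74}, the lower estimates for
spreading models, and the trigonometric minimization in \cite{CO23}. In
addition, we treat the gluing as one Lipschitz path of maps defined on
all of $\mm$. This makes it unnecessary to construct sequences of radii
and angle functions, or to separate pairs of points according to the
annuli containing them.

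Besides the Hahn--Banach theorem, we use only Ramsey's theorem for
pairs \cite{Ram30}: {\it if the two-element subsets of an infinite set
are colored with finitely many colors, then some infinite subset has
all of its two-element subsets of the same color.}

\section{Proof of Theorem~\ref{T:main}}

\subsection{Choice of the parameter and the maps}

Fix $0<\delta<\frac1{10C}$ and a point $O\in\mm$. For $x\in\mm$ and
$n=0,1,2,\dots$ put
\[
|x|=d(x,O),\qquad t(x)=\delta\ln(1+|x|),\qquad
\mB_n=\{x\in\mm:\ t(x)<n+1\}.
\]
The sets $\mB_n$ are finite, increase with $n$, and contain $O$. Take
an embedding of $\mB_i$ into $X$ with distortion at most $C$, rescale
it so that $r=1$, translate it so that $O$ goes to $0$, and extend it
by $0$ outside $\mB_i$. The resulting maps $\psi_i:\mm\to X$ satisfy
\begin{align}
d(x,y)\le\|\psi_i(x)-\psi_i(y)\|&\le C\,d(x,y)
&&(x,y\in\mB_n,\ i\ge n),\label{E:bilip}\\
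\|\psi_i(y)\|&\le C|y| &&(y\in\mm,\ i\ge0).\label{E:growth}
\end{align}
For distinct $x,y\in\mm$ let
$e_i^{xy}=(\psi_i(x)-\psi_i(y))/d(x,y)$. Choose $f_i^{xy}$ in the unit
ball of $X^*$ with $f_i^{xy}(e_i^{xy})=\|e_i^{xy}\|$, and set
\[
c_{ij}^{xy}=f_i^{xy}(e_j^{xy})+f_j^{xy}(e_i^{xy}).
\]

\subsubsection{Passing to a subsequence}

We may assume that, for each $n$ and each pair of distinct points
$x,y\in\mB_n$,
\begin{equation}\label{E:Ramsey}
\text{the numbers $c_{ij}^{xy}$, $n\le i<j$, differ from one another
by at most $\delta$.}
\end{equation}
Indeed, for a given $n$, color each pair $\{i,j\}$ with $n\le i<j$ by
the list of integers $\lfloor c_{ij}^{xy}/\delta\rfloor$, indexed by
distinct $x,y\in\mB_n$. There are finitely many colors, because $\mB_n$
is finite and $|c_{ij}^{xy}|\le2C$ by \eqref{E:bilip}. Applying
Ramsey's theorem for $n=0,1,\dots$ in turn, we get infinite sets
$I_0\supset I_1\supset\cdots$ such that $I_n\subset\{n,n+1,\dots\}$ is
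monochromatic for the $n$-th coloring. Pick $k_0<k_1<\cdots$ with
$k_i\in I_i$, and rename $\psi_{k_i},e_{k_i}^{xy},f_{k_i}^{xy}$ as
$\psi_i,e_i^{xy},f_i^{xy}$, leaving the sets $\mB_n$ unchanged. Then
\eqref{E:Ramsey} holds since $k_i\in I_n$ for $i\ge n$, while
\eqref{E:bilip} and \eqref{E:growth} remain true since $k_i\ge i$.

\subsubsection{Estimating a combination of three vectors}

\begin{proposition}\label{P:three}
For $i=0,1,2$, let $e_i\in X$ and $f_i\in X^*$ satisfy $\|f_i\|\le1$
and $1\le f_i(e_i)=\|e_i\|\le C$. Suppose that the three numbers
$c_{ij}=f_i(e_j)+f_j(e_i)$, $i<j$, differ from one another by at most
$\delta$. Then, for every $s\in[0,1]$, the vector
$v=(1-s)e_0+se_1-s(1-s)e_2$ satisfies
\[
\frac9{20}-\delta\le\|v\|\le\frac54\,C.
\]
\end{proposition}

\begin{proof}
Put $p=s(1-s)\in[0,\frac14]$ and $f=(1-s)f_0+sf_1-pf_2$. The absolute
values of the coefficients add up to $1+p\le\frac54$, so
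$\|v\|\le\frac54C$ and $\|f\|\le\frac54$. Expanding $f(v)$, we find
\begin{align*}
f(v)&=(1-s)^2\|e_0\|+s^2\|e_1\|+p^2\|e_2\|
      +p\big(c_{01}-(1-s)c_{02}-sc_{12}\big)\\
    &\ge(1-s)^2+s^2+p^2-p\delta
     =(1-p)^2-p\delta\ge\frac9{16}-\frac\delta4.
\end{align*}
Hence $\|v\|\ge\frac45f(v)\ge\frac9{20}-\delta$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T:main}}

Define maps $\Psi_t:\mm\to X$, $t\ge0$, by
\[
\Psi_{n+s}=(1-s)\psi_n+s\psi_{n+1}-s(1-s)\psi_{n+2}
\qquad(n=0,1,\dots;\ 0\le s\le1).
\]
The formulas for adjacent intervals agree at the integers, where
$\Psi_n=\psi_n$. The derivatives of the three coefficients with respect
to $s$ have absolute value at most $1$. So, by \eqref{E:growth}, for
each $y\in\mm$ the path $t\mapsto\Psi_t(y)$ is $3C|y|$-Lipschitz on
$[0,\infty)$. The embedding is
\[
F(x)=\Psi_{t(x)}(x).
\]
For distinct $x,y\in\mm$ with $|y|\le|x|$, write
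\begin{equation}\label{E:split}
F(x)-F(y)=\big[\Psi_{t(x)}(x)-\Psi_{t(x)}(y)\big]
         +\big[\Psi_{t(x)}(y)-\Psi_{t(y)}(y)\big].
\end{equation}
Let $t(x)=n+s$, where $n$ is an integer and $0\le s<1$. Then
$x,y\in\mB_n$, and the first bracket equals $d(x,y)\,v$, where
\[
v=(1-s)e_n^{xy}+se_{n+1}^{xy}-s(1-s)e_{n+2}^{xy}.
\]
By \eqref{E:bilip} and \eqref{E:Ramsey}, Proposition~\ref{P:three}
applies to $v$. Since $\ln u\le u-1$, the norm of the second bracket is
at most
\[
3C|y|\,\delta\ln\frac{1+|x|}{1+|y|}
\le3C\delta\,|y|\,\frac{|x|-|y|}{1+|y|}\le3C\delta\,d(x,y).
\]
Therefore
\[
0<\frac9{20}-4C\delta\le\frac{\|F(x)-F(y)\|}{d(x,y)}
\le\frac54\,C+3C\delta.
\]
As $\delta\to0$, the quotient of the two bounds tends to
$\frac{25}{9}C$. Choosing $\delta$ small enough at the outset proves
Theorem~\ref{T:main}, and with it Theorem~\ref{T:CO}.\qed

\section{A consequence of Theorem~\ref{T:main}}

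In \cite{Ost12,CO23} finite determination for coarse embeddings is
deduced with the help of an ultrapower of $X$. Since
Theorem~\ref{T:main} concerns arbitrary metric spaces, a limit of
distances can play the role of the ultrapower in that argument.

\begin{corollary}
Let $(\mm,d)$ be locally finite, let $X$ be a Banach space, and let
$\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ be non-decreasing, with
$\rho_1(t)\to\infty$ as $t\to\infty$. Suppose that on each finite
subset of $\mm$ there is an $X$-valued map $g$ with
\[
\rho_1(d(x,y))\le\|g(x)-g(y)\|\le\rho_2(d(x,y))
\]
for all $x,y$ in that subset. Then for each $\ep>0$ there is a map
$F:\mm\to X$ with
\[
\rho_1(d(x,y))\le\|F(x)-F(y)\|
\le\Big(\frac{25}{9}+\ep\Big)\rho_2(d(x,y))\qquad(x,y\in\mm).
\]
\end{corollary}

\begin{proof}
Let $g_k$ be such a map on the ball of radius $k$ about a fixed point.
As $\mm$ is countable, we can pass to a subsequence along which
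$d'(x,y)=\lim_k\|g_k(x)-g_k(y)\|$ exists for all $x,y\in\mm$. Then $d'$
is a pseudometric and $\rho_1\circ d\le d'\le\rho_2\circ d$. Let
$\mm'\subset\mm$ consist of one representative from each class of the
relation $d'(x,y)=0$, and let $q:\mm\to\mm'$ send each point to its
representative.

The metric space $(\mm',d')$ is locally finite because
$\rho_1(t)\to\infty$. On each of its finite subsets the distortion of
$g_k$ tends to $1$. Hence Theorem~\ref{T:main}, followed by rescaling,
gives $G:\mm'\to X$ with
$d'(x,y)\le\|G(x)-G(y)\|\le(\frac{25}{9}+\ep)\,d'(x,y)$ for all
$x,y\in\mm'$. Take $F=G\circ q$.
\end{proof}

\section{A related open problem}

\begin{problem}
What is the least constant that can replace $\frac{25}{9}$ in
Theorem~\ref{T:main}?
\end{problem}

It is asked in \cite{OO19,CO23} whether the answer is $1$. We have
shown that it is less than $3$, but we do not settle that question.

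A further improvement cannot come from sharpening the constants
$\frac9{20}$ and $\frac54$ in Proposition~\ref{P:three}. Take $C=1$ and
$s=\frac12$, and let the $f_i$ be coordinate functionals. The unit
vectors of $\ell_1$ give $\|v\|=\frac54$. The vectors
$e_i\in\ell_\infty$ whose $i$-th coordinate is $1$ and whose other
coordinates are $-\frac15$ give $\|v\|=\frac9{20}$. In each example the
three numbers $c_{ij}$ coincide.

\end{document}
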